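\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\ft}{\mathfrak{t}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\U}{\mathrm{U}}\newcommand{\A}{\mathrm{A}}\newcommand{\I}{\mathrm{I}}
\newcommand{\B}{\mathrm{B}}\newcommand{\MM}{\mathbb{M}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\ph}{\varphi}
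\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The Lepowsky homomorphism in arbitrary real rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}\noindent
The Lepowsky homomorphism embeds the centralizer $\U(\fg)^K$ of a maximal compact subgroup
into $\U(\fk)\otimes\U(\fa)$. We determine its image for every real semisimple Lie algebra,
which solves a problem of Kostant and Tirao. The image is cut out by explicit equations,
attached to the simple roots of $\fg$. An analogous description is obtained for the invariants
and covariants of any spherical subalgebra.
\end{abstract}

\section{Introduction}

The centralizer of a maximal compact subgroup in the enveloping algebra entered representation
theory with a theorem of Harish-Chandra \cite{HC}: an irreducible $(\fg,K)$-module is determined
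by any one of its $K$-types, together with the action of the centralizer on the corresponding
multiplicity space.

Let $\fg=\fk\oplus\fa\oplus\fn$ be the complexified Iwasawa decomposition of a real semisimple
Lie algebra. Let $K$ be the connected subgroup of the adjoint group with Lie algebra $\fk$, and
let $M$ and $\fm$ be the centralizers of $\fa$ in $K$ and in $\fk$. The decomposition
$\U(\fg)=\U(\fk)\U(\fa)\oplus\U(\fg)\fn$ defines a projection
\begin{equation}\label{P}
P:\U(\fg)\to\U(\fk)\otimes\U(\fa)\ .
\end{equation}
Lepowsky \cite{L} showed that $P$ restricts to an injective anti-homomorphism of
$\U(\fg)^K=\U(\fg)^\fk$ into $\U(\fk)^M\otimes\U(\fa)$. This map records the action of the
centralizer in the principal series, on all $K$-types at once. On the trivial $K$-type it becomes
the Harish-Chandra homomorphism, whose image consists of the invariants of the little Weyl group.

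The problem of finding the whole image $P(\U(\fg)^K)$ was put forward by Kostant and Tirao
\cite{KT} in 1976. They replaced the Weyl group by the Kunze--Stein intertwining operators and
identified the image with the invariants of these operators, but only after a localization and a
completion. Later Tirao \cite{T} derived, from embeddings of Verma modules, a system of linear
equations satisfied by the image. It has the form
\begin{equation}\label{intro}
T_{\al,n}\;b[\,n-1-Y_\al]\equiv b[-n-1-Y_\al]\;T_{\al,n}\ ,\qquad n=1,2,\dots\ ,
\end{equation}
where $\al$ runs over the simple roots of $\fg$ which do not vanish on $\fa$; the notation is
explained in Section \ref{sym}. These equations, combined with the invariance of \cite{KT}, were
shown to characterize the image in real rank one. This was done case by case: by Tirao \cite{T}
for $SO(n,1)$ and $SU(n,1)$, and by Brega, Cagliero and Tirao for $Sp(n,1)$ \cite{BCT1} and for
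the rank one form of $F_4$ \cite{BCT2}. For complex groups a description of the centralizer, in
terms of another projection, follows from the generalized Harish-Chandra isomorphism of
Khoroshkin, Nazarov and Vinberg \cite{KNV}. To our knowledge the problem has remained open for
the other simple groups of higher rank, including the series $SL(n,\mathbb{R})$.

The main result of the paper, Theorem \ref{main}, states that the equations \eqref{intro}
characterize the image for every real semisimple Lie algebra. No further condition is needed; in
particular, the invariance under intertwining operators is a consequence of them. We also collect
the equations attached to one root into polynomial identities, and give a finite recursion which
inverts $P$. The result is deduced from a statement valid for any spherical subalgebra $\fk$,
reductive or not, and for covariants as well as invariants (Theorem \ref{general} and Corollary
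\ref{spherical}).

The method has a parallel in the theory of reduction algebras. Khoroshkin and Ogievetsky \cite{KO} prove
the completeness of a list of relations in two stages. First they allow coefficients in the field
of fractions of $\U(\fh)$, where $\fh$ is a Cartan subalgebra. Then they descend to a smaller
ring, using triangularity with respect to weights and the factorization of the determinants of
the diagonal blocks. Our proof has two similar stages. A solution of \eqref{intro} defines an operator
on the universal Verma module. A triangular system expands this operator into a series with
coefficients rational in $\fh$, of the same kind as the extremal projector \cite{AST}. The
equations \eqref{intro} then cancel all the denominators. For scalar operators this is the
construction of central elements due to Kac \cite{K}; the termination of his series was studied by
Gorelik \cite{G}. Our operators are not scalar and do not preserve weights, and the termination is
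derived from the transversality of $\fk$ to a Borel subalgebra. Apart from basic structure theory,
the proof relies only on the three classical facts about Verma modules listed in
Section \ref{red}.

\section{Reduction related to a spherical subalgebra}\label{red}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a complex semisimple Lie algebra with a triangular
decomposition, and put $\fb_\pm=\fh\oplus\fn_\pm$. Denote by $\Delta_+$ the set of positive roots,
by $\mathrm{Q}_+$ the monoid generated by them, and by $\hgt\gamma$ the height of
$\gamma\in\mathrm{Q}_+$. For $\beta\in\Delta_+$ choose root vectors $e_\beta\in\fn_+$ and
$f_\beta\in\fn_-$ such that $[e_\beta,f_\beta]$ is the coroot $h_\beta$. The shifted action of
the Weyl group is $w\circ\la=w(\la+\rho)-\rho$, where $\rho$ is the half-sum of the positive roots.

Put $\A=\U(\fg)$ and let $\A_d$ be its standard filtration. We regard the elements of $\U(\fh)$
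as polynomials on $\fh^*$. Fix an order on $\Delta_+$ and denote by $e^J$ and $f^J$ the ordered
monomials in the $e_\beta$ and in the $f_\beta$. The \emph{weight} of the multi-index
$J=(J_\beta)$ is $\sum J_\beta\beta$, and $\hgt J$ is the height of this weight.

The universal Verma module
$$\MM:=\A/\A\fn_+$$
is a left $\A$-module and a right $\U(\fh)$-module. Let $v\in\MM$ be the class of $1$. The
vectors $f^Iv$ form a basis of $\MM$ over $\U(\fh)$, and $y\mapsto yv$ is a bijection
$\U(\fb_-)\to\MM$. Specializing $\U(\fh)$ at $\la\in\fh^*$ we get the Verma module $M(\la)$ with
the highest vector $v_\la$ of weight $\la$. The image of $\xi\in\MM$ in $M(\la)$ is denoted by
$\xi_\la$. The \emph{level} $m$ of $\MM$ is the $\U(\fh)$-span of the vectors $f^Iv$ with
$\hgt I=m$. The levels of $M(\la)$ are defined similarly.

For multi-indices $I,J$ of the same weight $\gamma$ define $S_{JI}\in\U(\fh)$ by
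\begin{equation}\label{S}
e^Jf^Iv=v\,S_{JI}\ ,
\end{equation}
and let $S^\gamma=(S_{JI})$ be the resulting square matrix. We use the following theorems of
Verma and Shapovalov; see \cite{Sh} and \cite[Sections 4.2, 4.6, 5.8]{H}.

\begin{itemize}
\item[(a)] A non-zero homomorphism between two Verma modules is injective, and it is unique up to
a scalar.
\item[(b)] If $\beta\in\Delta_+$ and $n=(\la+\rho)(h_\beta)$ is a positive integer, then
$M(\la-n\beta)$ embeds into $M(\la)$.
\item[(c)] Let $\mathcal{P}(\gamma)$ be the number of multi-indices of weight $\gamma$. Up to a
non-zero constant,
\begin{equation}\label{det}
\det S^\gamma=\prod_{\beta\in\Delta_+}\ \prod_{n\geq1}
\bigl(h_\beta+\rho(h_\beta)-n\bigr)^{\mathcal{P}(\gamma-n\beta)}\ .
\end{equation}
\end{itemize}

For a simple root $\al$ and $n=\la(h_\al)+1\in\ZZ_{>0}$ the embedding in (b) is
\begin{equation}\label{j}
j_{\al,\la}:M(\la-n\al)\to M(\la)\ ,\qquad v_{\la-n\al}\mapsto f_\al^n\,v_\la\ .
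\end{equation}

Each element of $\A$ is uniquely written as $u=\sum_Jy_Je^J$ with $y_J\in\U(\fb_-)$. Denote by
$\I_m$ the space of those $u$ for which $y_J=0$ whenever $\hgt J<m$.

\begin{lem}\label{ann}
An element of $\A$ annihilates all levels of $\MM$ below $m$ if and only if it belongs to $\I_m$.
In particular, $\A$ acts on $\MM$ faithfully.
\end{lem}

{\it Proof}. Let $I$ have weight $\gamma$. The vector $e^Jf^Iv$ is zero unless $\gamma$ minus the
weight of $J$ lies in $\mathrm{Q}_+$. Hence
\begin{equation}\label{tri}
u\,f^Iv=\sum_{J\ \text{of weight}\ \gamma}(y_Jv)\,S_{JI}\ +\sum_{\hgt J<\hgt\gamma}y_Je^Jf^Iv\ .
\end{equation}
Since $\det S^\gamma\neq0$, the claim follows by induction on $\hgt\gamma$. \eop

By an \emph{operator} we shall mean an endomorphism $\ph$ of the right $\U(\fh)$-module $\MM$. It
induces a linear map $\ph_\la$ of each $M(\la)$ to itself. By Lemma \ref{ann}, $\A$ is a
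subalgebra of the algebra of operators. We call $\ph$ \emph{compatible} if
\begin{equation}\label{comp}
\ph_\la\;j_{\al,\la}=j_{\al,\la}\;\ph_{\la-n\al}
\end{equation}
for all simple roots $\al$ and all $\la$ such that $n=\la(h_\al)+1\in\ZZ_{>0}$. Every element of
$\A$ is compatible.

For the rest of this section $\fk$ is any subalgebra of $\fg$ such that
\begin{equation}\label{sph}
\fk+\fb_+=\fg\ .
\end{equation}
A subalgebra which has this property for some Borel subalgebra is called spherical.

\begin{theorem}\label{general}
Let $\mathcal{V}$ be a finite-dimensional space of compatible operators such that
$[\fk,\mathcal{V}]\subset\mathcal{V}$. Then $\mathcal{V}\subset\A$. More precisely, if
$\ph(v)\in\A_dv$ for all $\ph\in\mathcal{V}$, then $\mathcal{V}\subset\A_d$.
\end{theorem}

The proof is given in Section \ref{proofs}. Here we draw a consequence.

Put $\fs=\fk\cap\fb_+$. The adjoint action of $\fs$ on $\A$ descends to $\MM$. It is given by
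$\ad_s\xi=s\xi-\xi\bar s$, where $\bar s$ is the projection of $s$ to $\fh$ along $\fn_+$. By
\eqref{sph} and the Poincar\'e--Birkhoff--Witt (PBW) theorem,
$\MM=\U(\fk)\otimes_{\U(\fs)}\U(\fh)$. Therefore, for any finite-dimensional $\fk$-module $V$,
\begin{equation}\label{ind}
V\otimes\MM\simeq\U(\fk)\otimes_{\U(\fs)}\bigl(V\otimes\U(\fh)\bigr)\ .
\end{equation}
By Frobenius reciprocity, every $\xi\in\Hom_\fs(V,\MM)$, where $\MM$ carries the adjoint action,
extends to a unique $\U(\fh)$-linear homomorphism of $\fk$-modules
$$\hat\xi:V\otimes\MM\to\MM\ ,\qquad \hat\xi(w\otimes v)=\xi(w)\ .$$

\begin{cor}\label{spherical}
The projection $\A\to\MM$ maps $\Hom_\fk(V,\A)$ bijectively onto the space of those
$\xi\in\Hom_\fs(V,\MM)$ which satisfy
\begin{equation}\label{eqV}
\hat\xi_\la(w\otimes f_\al^nv_\la)=j_{\al,\la}\bigl(\xi(w)_{\la-n\al}\bigr)\ ,\qquad w\in V\ ,
\end{equation}
for all simple roots $\al$ and all $\la$ such that $n=\la(h_\al)+1\in\ZZ_{>0}$. If
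$\xi(V)\subset\A_dv$, then the preimage of $\xi$ takes values in $\A_d$.
\end{cor}

{\it Proof}. Let $u\in\Hom_\fk(V,\A)$ and $\xi(w)=u(w)v$. By uniqueness of the extension,
$\hat\xi(w\otimes\eta)=u(w)\eta$ for all $\eta\in\MM$. This gives \eqref{eqV} and, by Lemma
\ref{ann}, shows that $\xi$ determines $u$.

Conversely, let $\xi$ satisfy \eqref{eqV}. The operators $\ph^w=\hat\xi(w\otimes\,\cdot\,)$ obey
$[x,\ph^w]=\ph^{xw}$ for $x\in\fk$. The two sides of \eqref{comp}, written for all $\ph^w$, are
thus homomorphisms of $\fk$-modules $V\otimes M(\la-n\al)\to M(\la)$. By \eqref{eqV} they agree on
$V\otimes v_{\la-n\al}$, and by \eqref{ind} this subspace generates the source. So the operators
$\ph^w$ are compatible, and Theorem \ref{general} applies to their span. \eop

For the trivial module $V$ the corollary identifies $\A^\fk$ with the space of those
$\xi\in\MM^\fs$ for which
\begin{equation}\label{eq0}
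T\,\xi_\la=j_{\al,\la}(\xi_{\la-n\al})\ .
\end{equation}
Here $\al$, $\la$ and $n$ are as above, and $T$ is any element of $\U(\fk)$ such that
$Tv_\la=f_\al^nv_\la$. When $\fk=\fg$ this is the Harish-Chandra description of the center of $\A$.

\section{Centralizer of a maximal compact subgroup}\label{sym}

We return to the Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$. Let $\theta$ be the
complexified Cartan involution. It equals $1$ on $\fk$ and $-1$ on $\fa$. The centralizer of $\fa$
in $\fg$ is $\fm\oplus\fa$. Choose a triangular decomposition $\fm=\fm_-\oplus\ft\oplus\fm_+$ of
the reductive Lie algebra $\fm$ and set
$$\fh=\ft\oplus\fa\ ,\qquad \fn_+=\fm_+\oplus\fn\ .$$
Then \eqref{sph} holds, and $\fs=\ft\oplus\fm_+$.

We give $\U(\fk)\otimes\U(\fa)$ the structure of the tensor product of algebras. For an element
$b=\sum x_i\otimes a_i$ of it we put $bv=\sum x_ia_iv$, and similarly for $bv_\la$. By the PBW
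theorem the map $b\mapsto bv$ induces an isomorphism
\begin{equation}\label{Mk}
\bigl(\U(\fk)/\U(\fk)\fm_+\bigr)\otimes\U(\fa)\simeq\MM\ .
\end{equation}
Thus $\MM^\fs$ is the tensor product of $\U(\fa)$ with the zero weight part of the reduction
algebra $(\U(\fk)/\U(\fk)\fm_+)^{\fm_+}$ of the pair $(\fk,\fm)$.

\begin{lem}\label{inj}
The map $b\mapsto bv$ embeds $\U(\fk)^\fm\otimes\U(\fa)$ into $\MM^\fs$.
\end{lem}

{\it Proof}. The image lies in $\MM^\fs$ because $\fs\subset\fm$. By \eqref{Mk} it remains to see
that $\U(\fk)^\fm\cap\U(\fk)\fm_+=0$. The symbol of an element of this intersection is an
$\fm$-invariant polynomial on $\fk^*$, vanishing on the annihilator of $\fm_+$. Identify $\fm^*$
with $\fm$ by the Killing form of $\fg$. Every element of $\fm$ is conjugate, under the identity
component of $M$, to an element of $\ft\oplus\fm_+$. So every point of $\fk^*$ is conjugate to a
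point of the annihilator of $\fm_+$, and the symbol is zero. \eop

\subsection{Singular vectors}

A root is called \emph{imaginary} if it vanishes on $\fa$, \emph{real} if it vanishes on $\ft$,
and \emph{complex} otherwise. The imaginary roots are the roots of $\fm$. If $\al$ is real, then
$\theta f_\al$ is proportional to $e_\al$, and we rescale these two vectors so that
$\theta f_\al=e_\al$. For a simple root $\al$ which is not imaginary, and for $n\geq1$, set
\begin{equation}\label{T}
E_\al=f_\al+\theta f_\al\in\fk\ ,\qquad
T_{\al,n}=\begin{cases}E_\al^n\ ,&\al\ \text{complex},\\ p_n(E_\al)\ ,&\al\ \text{real},\end{cases}
\end{equation}
where
$$p_n(x)=\prod_{i=0}^{n-1}(x-n+1+2i)\ .$$

\begin{lem}\label{sing}
The element $E_\al$ commutes with $\fm_+$. If $\la(h_\al)=n-1$, then
$T_{\al,n}v_\la=f_\al^nv_\la$.
\end{lem}

{\it Proof}. The algebra $\fm_+$ is generated by the vectors $e_\beta$ with $\beta$ simple and
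imaginary. Such a vector commutes with $f_\al$. Being fixed by $\theta$, it also commutes with
$\theta f_\al$.

Let $\al$ be complex. The element $[f_\al,\theta f_\al]$ has weight $-(\al+\theta\al)$, which is
non-zero and vanishes on $\fa$. So this element lies in $\fm\oplus\fa$. Since $\theta$ changes its
sign, it lies in $\fa$. Having a non-zero weight, it is zero. Moreover $\theta f_\al\in\fn$
annihilates $v_\la$. Hence $E_\al^nv_\la=f_\al^nv_\la$.

Let $\al$ be real. The space $\CC[f_\al]v_\la$ is a Verma module over the
$\mathfrak{sl}_2$-subalgebra attached to $\al$. It is freely generated by $v_\la$ over
$\CC[E_\al]$, and $f_\al^nv_\la=p(E_\al)v_\la$ for a monic polynomial $p$ of degree $n$. The
quotient by the submodule generated by $f_\al^nv_\la$ is the irreducible $n$-dimensional module,
and $p(E_\al)$ annihilates it. The eigenvalues of $E_\al=e_\al+f_\al$ in this module are
$n-1,n-3,\dots,1-n$. Therefore $p=p_n$. \eop

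\subsection{Defining equations}

Let $\al$ be a simple root which is not imaginary. Write
$$h_\al=Y_\al+Z_\al\ ,\qquad Y_\al\in\ft\ ,\quad Z_\al\in\fa\ .$$
Then $\fa=\CC Z_\al\oplus\fa_\al$, where $\fa_\al$ is the kernel of $\al$ in $\fa$. Any
$b\in\U(\fk)\otimes\U(\fa)$ is a polynomial $\sum_ib_iZ_\al^i$ with coefficients
$b_i\in\U(\fk)\otimes\U(\fa_\al)$. For $y\in\U(\ft)$ put
$$b[y]:=\sum\nolimits_ib_i\,y^i\ \in\ \U(\fk)\otimes\U(\fa_\al)\ ,$$
with the powers of $y$ standing on the right. The sign $\equiv$ means equality modulo
$\U(\fk)\fm_+\otimes\U(\fa_\al)$. For quasi-split algebras $\fm_+=0$, and $\equiv$ is the ordinary
equality. The system \eqref{intro} consists of equations of two types.

\paragraph{1.} For each complex simple root $\al$ and each $n\geq1$,
\begin{equation}\label{type1}
E_\al^n\;b[\,n-1-Y_\al]\equiv b[-n-1-Y_\al]\;E_\al^n\ .
\end{equation}

\paragraph{2.} For each real simple root $\al$ (in this case $Y_\al=0$) and each $n\geq1$,
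\begin{equation}\label{type2}
p_n(E_\al)\;b[\,n-1]\equiv b[-n-1]\;p_n(E_\al)\ .
\end{equation}

Denote by $\B$ the space of all $b\in\U(\fk)^\fm\otimes\U(\fa)$ which satisfy \eqref{type1} and
\eqref{type2}. By the degree of $b$ we mean its total degree in $\fk$ and $\fa$.

\begin{theorem}\label{main}
For every real semisimple Lie algebra, the Lepowsky homomorphism $P$ maps $\U(\fg)^K$ bijectively
onto $\B$. An element of $\B$ of degree at most $d$ is the image of an element of degree at most $d$.
\end{theorem}

{\it Proof}. Let $b\in\U(\fk)^\fm\otimes\U(\fa)$ and $\xi=bv\in\MM^\fs$. We first show that $\xi$
satisfies the equations \eqref{eq0} if and only if $b\in\B$. Fix a simple root $\al$ and $n\geq1$.
Let $\la(h_\al)=n-1$ and $\la'=\la-n\al$.

If $\al$ is imaginary, we take $T=f_\al^n\in\U(\fm)$. This element commutes with $\U(\fk)^\fm$, and
$\la'$ coincides with $\la$ on $\fa$. So \eqref{eq0} holds for every $b$.

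Otherwise we take $T=T_{\al,n}$, as Lemma \ref{sing} permits. Since $\la'(h_\al)=-n-1$, we have
$$\xi_\la=b[\,n-1-Y_\al]\,v_\la\ ,\qquad \xi_{\la'}=b[-n-1-Y_\al]\,v_{\la'}\ .$$
The weights $\la$ and $\la'$ coincide on $\fa_\al$. Hence \eqref{eq0} reads
\begin{equation}\label{onv}
\bigl(T_{\al,n}\,b[\,n-1-Y_\al]-b[-n-1-Y_\al]\,T_{\al,n}\bigr)\,v_\la=0\ .
\end{equation}
As $\la$ runs over the hyperplane $\la(h_\al)=n-1$, its restriction to $\ft\oplus\fa_\al$ takes all
values. The space $(\U(\fk)/\U(\fk)\fm_+)\otimes\U(\fa_\al)$ is a free right module over
$\U(\ft\oplus\fa_\al)$, and by \eqref{Mk} its specialization at this restriction is $M(\la)$. So
\eqref{onv} holds on the whole hyperplane if and only if the expression in brackets is congruent
to zero. This is \eqref{type1} or \eqref{type2}.

Now let $u\in\A^\fk$. The projection \eqref{P} commutes with the adjoint action of $\fm$, so
$P(u)\in\U(\fk)^\fm\otimes\U(\fa)$. Also $P(u)v=uv$. By Corollary \ref{spherical}, $P(u)$ belongs
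to $\B$ and determines $u$. Conversely, let $b\in\B$ have degree at most $d$. Corollary
\ref{spherical} provides $u\in\A^\fk\cap\A_d$ with $uv=bv$. Then $P(u)=b$ by Lemma \ref{inj}. \eop

Only the Lie algebra $\fm$ enters the definition of $\B$. The invariance under the group $M$, which
may be disconnected, follows from the equations. The same holds for the invariance of \cite{KT}.

\subsection{Closed form of the equations}

The parameter $n$ can be replaced by an indeterminate $z$. For an even integer $l$ put
$$c_l(x,z)=\prod_{i=0}^{|l|/2-1}\bigl(z+1+2i+\operatorname{sgn}(l)\,x\bigr)\ ,\qquad c_0=1\ .$$
If $\al$ is real, then $E_\al$ is conjugate in $\fg$ to $h_\al$, so $\ad E_\al$ is semisimple with
integer eigenvalues. In this case we write $b=\sum_lb^{(l)}$, where
$[E_\al,b^{(l)}]=l\,b^{(l)}$ and the commutator is taken in the first tensor factor.

\begin{prop}\label{closed}
Let $b\in\U(\fk)^\fm\otimes\U(\fa)$ have degree at most $d$, and put $N=6d$.

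\smallskip\noindent
{\rm(i)} For a complex simple root $\al$, the equations \eqref{type1} are equivalent to the identity
\begin{equation}\label{closed1}
\sum_{i=0}^N\binom zi(\ad E_\al)^i\bigl(b[\,z-1-Y_\al]\bigr)\,E_\al^{N-i}
\equiv b[-z-1-Y_\al]\,E_\al^N\ .
\end{equation}

\noindent
{\rm(ii)} For a real simple root $\al$, the equations \eqref{type2} hold if and only if
$b^{(l)}[z]\equiv0$ for all odd $l$ and
\begin{equation}\label{closed2}
b^{(l)}[\,z-1]\;c_l(E_\al,z)\equiv b^{(l)}[-z-1]\;c_l(E_\al,-z)\qquad\text{for all even }l\ .
\end{equation}

\noindent
{\rm(iii)} The equations \eqref{type1} and \eqref{type2} with $n\leq7d+1$ imply all the others.
\end{prop}

{\it Proof}. Write $E=E_\al$. Since $E$ commutes with $\fm_+$, the quotient $\U(\fk)/\U(\fk)\fm_+$
is a right $\CC[E]$-module. It is free, with a basis of ordered monomials in a complement of
$\CC E\oplus\fm_+$. The coordinates of an element of degree at most $d$ are polynomials in $E$ of
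degree at most $d$.

Let $\al$ be complex. The operators $\ad f_\al$ and $\ad\theta f_\al$ commute, and their fourth
powers vanish on $\fg$. So $(\ad E)^7=0$ on $\fk$, and $(\ad E)^{N+1}$ annihilates all elements of
degree at most $d$. By the formula $E^nx=\sum_i\binom ni(\ad E)^i(x)E^{n-i}$, the equation
\eqref{type1} and the value of \eqref{closed1} at $z=n$ differ by the right multiplication by a
power of $E$. Hence they are equivalent. The degree of \eqref{closed1} in $z$ is at most $7d$.

Let $\al$ be real. The ideal $\U(\fk)\fm_+$ is stable under $\ad E$, so \eqref{type2} splits into
\begin{equation}\label{split}
b^{(l)}[\,n-1]\,p_n(E+l)\equiv b^{(l)}[-n-1]\,p_n(E)\ ,\qquad l\in\ZZ\ .
\end{equation}
For odd $l$ the polynomials $p_n(x+l)$ and $p_n(x)$ are coprime. Then the coordinates of
$b^{(l)}[n-1]$ are divisible by $p_n(E)$, and so they vanish for $n>d$. The values
$n=d+1,\dots,2d+1$ give $b^{(l)}[z]\equiv0$. For even $l$ we have
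$$p_n(x+l)\,c_l(x,-n)=p_n(x)\,c_l(x,n)\ ,$$
so \eqref{split} is equivalent to the value of \eqref{closed2} at $z=n$. Since $b^{(l)}=0$ for
$|l|>3d$, the degree of \eqref{closed2} in $z$ is at most $5d/2$. All three assertions follow. \eop

The left hand side of \eqref{closed1} has the same shape as the formula for the Zhelobenko
automorphisms of reduction algebras, see \cite{Zh,KO}.

\subsection{Examples}

\paragraph{1. The diagonal pair.} Let $\fg=\fl\oplus\fl$ with $\fl$ semisimple, and let
$\fk\simeq\fl$ be the diagonal, with Chevalley generators $e_i,f_i,h_i$. Here $\fm=\ft$ is the
Cartan subalgebra of $\fk$, and $\fa$ has the basis $Z_i=\frac12(h_i,-h_i)$. Each index $i$ gives
two complex simple roots, with the same $Z_\al=Z_i$ and the same $\fa_\al$. By Theorem \ref{main},
the diagonal centralizer $\U(\fl\oplus\fl)^\fl$ is anti-isomorphic to the algebra of all
$b\in\U(\fl)^\ft\otimes\U(\fa)$ such that, for all $i$ and $n$,
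\begin{align*}
f_i^n\;b[\,n-1-h_i/2]&=b[-n-1-h_i/2]\;f_i^n\ ,\\
e_i^n\;b[\,n-1+h_i/2]&=b[-n-1+h_i/2]\;e_i^n\ .
\end{align*}

\paragraph{2. The algebra $\mathfrak{sl}(3,\mathbb{R})$.} Here $\fm=0$ and both simple roots are
real. The algebra $\fk$ has the basis $E_1=E_{\al_1}$, $E_2=E_{\al_2}$, $E_3=[E_1,E_2]$, with
$[E_1,E_3]=E_2$ and $[E_2,E_3]=-E_1$. Define $x_1,x_2,x_3\in\U(\fa)$ by
$x_i-x_{i+1}=h_{\al_i}+1$ and $x_1+x_2+x_3=0$. With the notation $\{x,y\}=xy+yx$, put
$$b=x_3E_1^2+x_1E_2^2-x_2E_3^2-\tfrac14\{E_1,\{E_2,E_3\}\}\ .$$
For the root $\al_1$, the component $b^{(0)}$ lies in $\U(\fk)\otimes\U(\fa_{\al_1})$. The other
non-zero components are
$$b^{(\pm2)}[\,z-1]=\tfrac14(E_2\pm E_3)^2\,(z-1\mp E_1)\ .$$
Since $(z-1\mp E_1)\,c_{\pm2}(E_1,z)=z^2-(1\pm E_1)^2$, the identities \eqref{closed2} hold. The
root $\al_2$ is checked in the same way, using $\{E_1,\{E_2,E_3\}\}=\{E_2,\{E_1,E_3\}\}$. So $b$ is
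the image of a cubic element of $\U(\fg)^K$.

\section{Completeness of equations}\label{proofs}

This section contains the proof of Theorem \ref{general}. We use the notation of Section \ref{red}.

\paragraph{1. Expansion with denominators.} Consider formal series
\begin{equation}\label{series}
\sum\nolimits_Jy_Je^J\ ,\qquad y_J\in\U(\fb_-)\ .
\end{equation}
Only finitely many terms act non-trivially on a given vector of $\MM$ or of $M(\la)$. So such a
series defines a compatible operator.

Conversely, let $\ph$ be an arbitrary operator. By \eqref{tri}, the series \eqref{series} represents
$\ph$ if and only if, for each $\gamma$ and each $I$ of weight $\gamma$,
\begin{equation}\label{system}
\sum_{J\ \text{of weight}\ \gamma}(y_Jv)\,S_{JI}=\ph(f^Iv)-\sum_{\hgt J<\hgt\gamma}y_Je^Jf^Iv\ .
\end{equation}
This system is block-triangular, with the diagonal blocks $S^\gamma$. It has a unique solution once
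$\U(\fh)$ is enlarged to its field of fractions. By \eqref{det} it is even enough to invert the
elements $h_\beta+k$, $k\in\ZZ$, as is done for reduction algebras. If $\ph$ is the projection onto
level $0$, the solution is the extremal projector \cite{AST}.

We have to show that under the assumptions of Theorem \ref{general} the solution has no denominators
and only finitely many terms. The first point is treated in paragraphs 2 and 3, where the induction
follows the pattern of \cite{K}. The second is treated in paragraph 4.

\paragraph{2. Non-simple roots.} All positive roots occur in \eqref{det}, whereas \eqref{comp}
involves only the simple ones. The gap is closed by the density argument familiar from the proof of
Verma's theorem (b).

\begin{lem}\label{dense}
Let $\beta\in\Delta_+$ and $n\geq1$. The hyperplane $(\la+\rho)(h_\beta)=n$ contains a Zariski dense
subset $\Lambda_{\beta,n}$ with the following property. If $\la\in\Lambda_{\beta,n}$ and
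$j:M(\la-n\beta)\to M(\la)$ is an embedding, then $\ph_\la\,j=j\,\ph_{\la-n\beta}$ for every
compatible operator $\ph$.
\end{lem}

{\it Proof}. Write $\beta=w\al$ with $\al$ simple and $w$ in the Weyl group. The dominant integral
weights $\mu$ with $\mu(h_\al)=n-1$ are Zariski dense in the hyperplane $(\mu+\rho)(h_\al)=n$. Let
$\Lambda_{\beta,n}$ consist of the corresponding weights $\la=w\circ\mu$. We have
$\la-n\beta=(ws_\al)\circ\mu$, where $s_\al$ is the simple reflection.

Let $x$ be an element of the Weyl group and $\delta$ a simple root such that $s_\delta x$ is longer
than $x$. Then $x^{-1}\delta$ is positive, so $(x\circ\mu+\rho)(h_\delta)$ is a positive integer,
and \eqref{j} embeds $M((s_\delta x)\circ\mu)$ into $M(x\circ\mu)$. Composing these maps along a
reduced decomposition, we obtain for every $x$ an embedding $i_x:M(x\circ\mu)\to M(\mu)$. By
\eqref{comp} it satisfies $\ph_\mu\,i_x=i_x\,\ph_{x\circ\mu}$. By (a), $i_w\,j$ is a multiple of
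$i_{ws_\al}$. Therefore
$$i_w\,\ph_\la\,j=\ph_\mu\,i_w\,j=i_w\,j\,\ph_{\la-n\beta}\ ,$$
and we can cancel the injective map $i_w$. \eop

\paragraph{3. Cancellation of denominators.} We can now characterize the operators represented by
the series \eqref{series}.

\begin{prop}\label{poly}
Every compatible operator is represented by a unique series \eqref{series} with coefficients in
$\U(\fb_-)$.
\end{prop}

{\it Proof}. Uniqueness was noted in paragraph 1. The difference of a compatible operator and an
element of $\A$ is compatible. So, by induction on $m\geq0$, it suffices to prove the following. If
a compatible operator $\ph$ annihilates all levels below $m$, then it coincides on level $m$ with a
finite sum $\sum_{\hgt J=m}y_Je^J$, where $y_J\in\U(\fb_-)$.

Fix $\gamma\in\mathrm{Q}_+$ of height $m$, and let $I$ and $J$ run over the multi-indices of weight
$\gamma$. Write
$$\ph(f^Iv)=\sum\nolimits_Lf^Lv\,a_{LI}\ ,\qquad a_{LI}\in\U(\fh)\ .$$
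The multi-indices $L$ may have any weight, but only finitely many of them occur. We look for $y_J$
in the form $y_Jv=\sum_Lf^Lv\,x_{LJ}$. By \eqref{tri}, we have to solve for each $L$ the system
$$\sum\nolimits_Jx_{LJ}\,S_{JI}=a_{LI}\ .$$
Fix $L$ and $J$, and let $S'$ be the matrix obtained from $S^\gamma$ by replacing its $J$-th row by
the row $(a_{LI})_I$. By Cramer's rule,
$$x_{LJ}=\det S'/\det S^\gamma\ .$$
The linear factors in \eqref{det} are pairwise non-proportional. So it is enough to show that
$\det S'$ is divisible by $\ell^k$ whenever
$$\ell=h_\beta+\rho(h_\beta)-n\ ,\qquad k=\mathcal{P}(\gamma-n\beta)>0\ .$$

Take $\la\in\Lambda_{\beta,n}$ and an embedding $j:M(\la-n\beta)\to M(\la)$, which exists by (b).
Let $X$ be the subspace of weight $\la-\gamma$ in $M(\la-n\beta)$. It has dimension $k$, and it has
two further properties.
\begin{itemize}
\item The monomials in the $e$'s of weight $\gamma$ annihilate $j(X)$, because $\la$ is not a weight
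of $M(\la-n\beta)$.
\item The map $\ph_\la$ annihilates $j(X)$. Indeed, $X$ lies in the level $m-n\hgt\beta<m$ of
$M(\la-n\beta)$. Thus $\ph_{\la-n\beta}(X)=0$, and Lemma \ref{dense} applies.
\end{itemize}
Write the vectors of $j(X)$ as columns in the basis $f^Iv_\la$. By the first property these columns
are annihilated by all rows of $S^\gamma(\la)$. By the second they are annihilated by the row
$(a_{LI}(\la))_I$. Hence the corank of $S'(\la)$ is at least $k$.

The set $\Lambda_{\beta,n}$ is Zariski dense in the hyperplane $\ell=0$. So the corank of $S'$ over
the field of rational functions on this hyperplane is also at least $k$. This field is the residue
field of the discrete valuation ring $\U(\fh)_{(\ell)}$. The Smith normal form of $S'$ over this
ring therefore has at least $k$ diagonal entries divisible by $\ell$, and $\ell^k$ divides
$\det S'$. \eop

\paragraph{4. Termination of the series.} Compatibility alone does not make the series finite, as
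the operator $\exp e_\beta$ shows. We now use the subalgebra $\fk$.

Let $\mathcal{V}$ be as in Theorem \ref{general}. Let $d$ be such that $\ph(v)\in\A_dv$ for all
$\ph\in\mathcal{V}$; such a $d$ exists because $\mathcal{V}$ is finite-dimensional. By Proposition
\ref{poly}, each $\ph\in\mathcal{V}$ has an expansion
$$\ph=\sum_{m\geq0}\ph^{(m)}\ ,\qquad \ph^{(m)}=\sum_{\hgt J=m}y_Je^J\ \in\ \A\ .$$
Put $\ph^{\leq m}=\ph^{(0)}+\dots+\ph^{(m)}$. The operator $\ph-\ph^{\leq m}$ annihilates the levels
$0,\dots,m$. We prove by induction on $m$ that
\begin{equation}\label{bound}
\ph^{(m)}\in\A_d\qquad\text{for all }\ph\in\mathcal{V}\ .
\end{equation}
For $m=0$ we have $\ph^{(0)}\in\U(\fb_-)$ and
$\ph^{(0)}v=\ph(v)\in\A_dv=(\A_d\cap\U(\fb_-))\,v$, so \eqref{bound} holds.

Let $m\geq1$, and suppose that for some $\ph\in\mathcal{V}$ the element $\ph^{(m)}$ has degree
$d'>d$. Let $\sigma\neq0$ be its symbol in the symmetric power $\Sym^{d'}\fg=\A_{d'}/\A_{d'-1}$.
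Grade the algebra $\Sym\fg$ by \emph{height}, giving $e_\gamma$ the height $\hgt\gamma$ and all
elements of $\fb_-$ the height $0$. Then $\sigma$ is homogeneous of height $m\geq1$, so it depends on
some of the variables $e_\gamma$. Among these choose a variable $e_\beta$ of maximal height, and put
$$m'=m-\hgt\beta\ ,\qquad 0\leq m'<m\ .$$
By \eqref{sph} there is an element $x=f_\beta+y$ of $\fk$ with $y\in\fb_+$. We compute in two ways
the component of height $m'$ of $\ad_x\sigma$.

The element $x$ maps the levels $0,\dots,m'$ into the sum of the levels $0,\dots,m$. Hence
$[x,\ph-\ph^{\leq m}]$ annihilates the levels $0,\dots,m'$. Put $\psi=[x,\ph]\in\mathcal{V}$. The
element $[x,\ph^{\leq m}]-\psi^{\leq m'}$ of $\A$ then annihilates the same levels, so it lies in
$\I_{m'+1}$ by Lemma \ref{ann}. By the induction hypothesis, $\psi^{\leq m'}$ and $\ph^{\leq m-1}$
belong to $\A_d$. Since $\ad_x$ preserves $\A_d$, we get
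$$[x,\ph^{(m)}]\in\A_d+\I_{m'+1}\ .$$
The subspaces $\A_d$, $\A_{d'}$ and $\I_{m'+1}$ are spanned by subsets of one PBW basis, in which the
factors $e_\gamma$ stand on the right. Passing to $\A_{d'}/\A_{d'-1}$ and using $d'>d$, we see that
$\ad_x\sigma$ is a combination of monomials of height greater than $m'$. Its component of height $m'$
is zero.

On the other hand, $\ad_x$ is a derivation of $\Sym\fg$. The derivation $\ad_y$ does not lower the
height. The derivation $\ad_{f_\beta}$ preserves $\fb_-$. It lowers the height of $e_\gamma$ by
exactly $\hgt\beta$ if $\gamma=\beta$ or $\gamma-\beta\in\Delta_+$. If $\gamma-\beta$ is a negative
root, it lowers the height only by $\hgt\gamma<\hgt\beta$. It annihilates the remaining $e_\gamma$.
So the component of height $m'$ of $\ad_x\sigma$ equals
\begin{equation}\label{lowest}
-h_\beta\,\frac{\partial\sigma}{\partial e_\beta}\ +
\sum_{\gamma\in\Delta_+:\ \gamma-\beta\in\Delta_+}[f_\beta,e_\gamma]\,
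\frac{\partial\sigma}{\partial e_\gamma}\ .
\end{equation}
By the choice of $\beta$, every term of the sum over $\gamma$ vanishes, while the first term does not.
This contradiction proves \eqref{bound}.

By the PBW theorem, \eqref{bound} forces $y_J=0$ whenever $e^J$ has more than $d$ factors. Thus the
series of $\ph$ is finite, and $\ph\in\A_d$. This proves Theorem \ref{general}, and with it Corollary
\ref{spherical} and Theorem \ref{main}. \eop

\paragraph{5. The inverse map.} The proof gives an algorithm for inverting the Lepowsky homomorphism.
Let $b\in\B$ have degree $d$. The corresponding operator is
$$\ph(x\,v\,a)=x\,(bv)\,a\ ,\qquad x\in\U(\fk)\ ,\quad a\in\U(\fa)\ .$$
Then $P^{-1}(b)=\sum_Jy_Je^J$, where the sum runs over the monomials $e^J$ with at most $d$ factors.
For $J$ of weight $\gamma$, the coefficient $y_J$ is found recursively from \eqref{system}:
$$y_Jv=\sum_{I\ \text{of weight}\ \gamma}\Bigl(\ph(f^Iv)-\sum_{\hgt J'<\hgt\gamma}y_{J'}e^{J'}f^Iv\Bigr)
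\bigl((S^\gamma)^{-1}\bigr)_{IJ}\ .$$
By Proposition \ref{poly}, all denominators on the right hand side cancel.

\end{document}
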